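\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\id}{\mathrm{id}}

\title[Stability of semisimple field theories]{Stability of semisimple
$4$-dimensional field theories follows from the powers of one vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reutter's theorem that a semisimple oriented
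$4$-dimensional topological field theory $Z$ takes equal values on stably
diffeomorphic bordisms, and hence on homeomorphic closed oriented $4$-manifolds.
The values of $Z$ on the successive stabilizations of a connected bordism are the
images, under one linear map, of the successive powers of the vector
$Z(S^2\times D^2)$ in the algebra $Z(S^2\times S^1)$. In a semisimple commutative
algebra every element is a linear combination of its own high powers, and the
theorem follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}
Homeomorphic closed oriented smooth $4$-manifolds become diffeomorphic after
connected sum with enough copies of $S^2\times S^2$~\cite{Gompf}. A topological
field theory can therefore tell them apart only if it loses information under this
stabilization. Reutter~\cite{Reutter} showed that no information is lost when the
theory is \emph{semisimple} (Definition~\ref{def:semisimple}), a condition which
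holds for unitary theories and for the usual once-extended
ones~\cite[Thms 2.9, 2.10]{Reutter}. In this paper we give a new proof of his
theorem.

For a connected oriented $4$-bordism $W$ and $j\geq 0$, write
$W_j:=W\#^j(S^2\times S^2)$. Two such bordisms $W,W':M\to N$ are \emph{stably
diffeomorphic} if $W_n\cong W'_n$ as oriented bordisms for some $n\geq 0$.

\begin{maintheorem}[Reutter]\label{thm:main}
If $Z$ is a semisimple oriented $4$-dimensional topological field theory, then
$Z(W)=Z(W')$ for every pair of stably diffeomorphic connected compact oriented
$4$-bordisms $W,W':M\to N$.
\end{maintheorem}

The proof, given in Section~\ref{sec:proof}, concerns the single element
$v=Z(S^2\times D^2)$ of the fusion algebra $A=Z(S^2\times S^1)$. For any field
theory, each $W$ determines a linear map $F_W$ on $A$ such that
\[
F_W(v^{j+1})=Z(W_j)\qquad\text{for all } j\geq 0
\]
(Proposition~\ref{prop:powers}). If $A$ is semisimple, then for every $n$ the
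element $v$ is a linear combination of $v^{n+1},v^{n+2},\ldots$. Hence $Z(W)$ is a
linear combination of $Z(W_n),Z(W_{n+1}),\ldots$ with coefficients that do not
depend on $W$, and Theorem~\ref{thm:main} follows.

As in~\cite{Reutter}, classical results on stable diffeomorphism then yield the
statement about smooth structures.

\begin{maincor}[Reutter]\label{cor:main}
A semisimple oriented $4$-dimensional topological field theory $Z$ takes the same
value on closed oriented $4$-manifolds $X$ and $Y$ in each of the following cases.
\begin{enumerate}
\item They are related by an orientation-preserving homeomorphism.
\item They are simply connected and related by an orientation-preserving homotopy
equivalence.
\item Their components have non-spin universal covers, and they are related by an
orientation-preserving homotopy equivalence.
\end{enumerate}
Moreover, if $X$ is connected with non-spin universal cover, then $Z(X)$ is
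determined by $\chi(X)$, $\sigma(X)$, $\pi_1(X)$ and the class
$c_*[X]\in H_4(\pi_1(X);\mathbb Z)$, where $c:X\to K(\pi_1(X),1)$ classifies the
universal cover.
\end{maincor}

\subsection{Related work}
Theorem~\ref{thm:main} was preceded by the result of Freedman, Kitaev, Nayak,
Slingerland, Walker and Wang~\cite{FKNSWW} that unitary theories do not separate
smoothly s-cobordant $4$-manifolds. Reutter's proof has four steps.
\begin{itemize}
\item[--] Sawin's theorem~\cite{Sawin} splits $Z$ into summands with
one-dimensional $Z(S^3)$.
\item[--] Each summand is multiplicative under connected
sum~\cite[Prop 3.2]{Reutter}.
\item[--] By the theory of separable algebras, the `window' endomorphism of the
Frobenius algebra $A$ is invertible~\cite[Prop 3.3]{Reutter}.
\item[--] A computation in Kirby calculus shows that, in each summand, $v$ is an
eigenvector of this endomorphism whose eigenvalue has $Z(S^2\times S^2)$ as a
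factor~\cite[Prop 3.4, Thm 3.5]{Reutter}.
\end{itemize}
Reutter and Schommer-Pries~\cite{RSP} extended the theorem to all even dimensions,
to super vector spaces and to more general tangential structures. Their argument
and Novey's recent account of it~\cite[Sec 2]{Novey} keep this outline.

The idea of looking at the algebra $A$ and the vector $v$ is Reutter's. What we add
is to multiply $v$ by itself, and this makes all four steps unnecessary. We do not
decompose $Z$, we use neither $Z(S^3)$ nor the comultiplication of $A$, and the only
manifold we have to recognize is the boundary of a boundary connected sum of copies
of $S^2\times D^3$.

The argument has a familiar analogue in dimension two, where the values of a unitary
theory on closed surfaces are sums of exponentials in the genus~\cite{DJ}, and where
finite-dimensionality of state spaces corresponds to a linear recurrence in the
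genus~\cite{Khovanov}. Cutting a standard piece out of a disk in a bordism, and then
working in the finite-dimensional vector space of its boundary, is also the starting
point of Gripaios and Randal-Williams~\cite{GRW}, who combine it with mapping class
groups to study homotopy spheres. The principle that detecting exotic structure
requires nilpotence with respect to $S^2\times S^2$ is attributed to Quinn
in~\cite{Reutter}; Remark~\ref{rem:nilpotent} gives a concrete form of it.

\subsection{Outline}
Section~\ref{sec:def} fixes conventions and recalls the definition of
semisimplicity. Theorem~\ref{thm:main} is proven in Section~\ref{sec:proof}. In
Section~\ref{sec:consequences} we deduce Corollary~\ref{cor:main} and note two
extensions of the argument.

\section{Field theories and their fusion algebras}\label{sec:def}

\subsection{Background}
Let $k$ be an algebraically closed field. Manifolds are smooth, compact and
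oriented, connected manifolds are non-empty, and corners are smoothed without
comment. Diffeomorphisms of bordisms preserve the orientation and the identifications
of the boundary. Connected sums of connected bordisms are formed in the interior. By
the disk theorem they are independent of choices up to diffeomorphism of bordisms
(see e.g.~\cite[Ch VI]{Kosinski}).

An \emph{oriented $4$-dimensional topological field theory} is a symmetric monoidal
functor $Z:\Bord_4\to\Vect_k$, where $\Bord_4$ is the category of closed
$3$-manifolds and diffeomorphism classes of bordisms~\cite{Atiyah}. Every vector
space $Z(M)$ is finite-dimensional, because $M$ is dualizable in $\Bord_4$ (see
e.g.~\cite[Sec 2.4]{CR}).

\subsection{Semisimplicity}
For $r\geq 1$, let $\mu_r:\bigsqcup^r S^2\to S^2$ be the $3$-dimensional bordism
obtained by removing $r$ open disks from the interior of $D^3$. The \emph{fusion
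algebra} of $Z$ is the commutative algebra
\[
A:=Z(S^2\times S^1)
\]
with product $Z(\mu_2\times S^1)$ and unit $Z(D^3\times S^1)$. Since composing
$r-1$ copies of $\mu_2$ gives $\mu_r$, the product of $r$ elements is computed by
$Z(\mu_r\times S^1)$. In the same way, the $4$-disk with two holes makes $Z(S^3)$ a
commutative algebra.

\begin{definition}[{\cite[Def 2.6]{Reutter}}]\label{def:semisimple}
The theory $Z$ is \emph{semisimple} if the algebras $A$ and $Z(S^3)$ are semisimple.
\end{definition}

We will use only the condition on $A$. As $A$ is finite-dimensional and commutative
and $k$ is algebraically closed, it says that $A\cong k^d$ with coordinatewise
multiplication, for some $d\geq0$.

\section{A semisimple fusion algebra forces stability}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}
Regard $S^2\times D^2$ as a bordism $\emptyset\to S^2\times S^1$ and put
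$v:=Z(S^2\times D^2)\in A$. By the description of products above, $v^r=Z(V_r)$ for
$r\geq1$, where
\[
V_r:=(\mu_r\times S^1)\circ\Big(\bigsqcup\nolimits^r S^2\times D^2\Big)
\;:\;\emptyset\to S^2\times S^1 .
\]
We first close up $V_r$ with the bordism $D^3\times S^1:S^2\times S^1\to\emptyset$.

\begin{lemma}\label{lem:closed}
For $j\geq0$, the closed manifold $(D^3\times S^1)\circ V_{j+1}$ is diffeomorphic to
$\#^j(S^2\times S^2)$, which for $j=0$ means $S^4$.
\end{lemma}

\begin{proof}
Let $P:=D^3\circ\mu_{j+1}$. This is a $3$-sphere with $j+1$ holes, or equivalently a
$3$-disk with $j$ holes. By construction,
\[
(D^3\times S^1)\circ V_{j+1}=(P\times S^1)\cup(\partial P\times D^2)
=\partial(P\times D^2).
\]
For $j=0$ this is $\partial(D^3\times D^2)=S^4$. For $j\geq1$, place the $j$ holes in
a row and separate them by $j-1$ parallel $2$-disks. This exhibits $P$ as a boundary
connected sum of $j$ copies of $S^2\times D^1$. Hence $P\times D^2$ is a boundary
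connected sum of $j$ copies of $S^2\times D^3$, and its boundary is
$\#^j(S^2\times S^2)$. Orientations play no role, since $S^4$ and $S^2\times S^2$
have orientation-reversing diffeomorphisms.
\end{proof}

\begin{prop}\label{prop:powers}
Let $Z$ be any oriented $4$-dimensional topological field theory. For every connected
bordism $W:M\to N$ there is a linear map $F_W:A\to\Hom(Z(M),Z(N))$ such that
\[
F_W(v^{j+1})=Z(W_j)\qquad\text{for all } j\geq0 .
\]
\end{prop}

\begin{proof}
The connected sum of $W$ and $D^3\times S^1$ is a bordism
$B:M\sqcup(S^2\times S^1)\to N$. Define $F_W(a)(x):=Z(B)(x\otimes a)$. Then
$F_W(v^{j+1})$ is the value of $Z$ on $B\circ(\id_M\sqcup V_{j+1})$. The connected sum
was formed away from the boundary along which $V_{j+1}$ is glued, so
\[
B\circ(\id_M\sqcup V_{j+1})\;\cong\;W\,\#\,\big((D^3\times S^1)\circ V_{j+1}\big),
\]
and this is $W_j$ by Lemma~\ref{lem:closed}.
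\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n\geq1$ with $W_n\cong W'_n$. Stabilizing further, $W_j\cong W'_j$ for all
$j\geq n$. Write $v=(\lambda_1,\ldots,\lambda_d)\in k^d\cong A$ and consider the
polynomial
\[
p(t):=\prod_{i\,:\,\lambda_i\neq0}\big(1-(t/\lambda_i)^n\big)
=1-\sum_{j\geq n}c_j\,t^j .
\]
Every $\lambda_i$ is a root of $t\,p(t)$. Thus $v\,p(v)=0$, that is,
$v=\sum_{j\geq n}c_j\,v^{j+1}$. Applying $F_W$ and $F_{W'}$ to this equation gives
\[
Z(W)=\sum_{j\geq n}c_j\,Z(W_j)=\sum_{j\geq n}c_j\,Z(W'_j)=Z(W').\qedhere
\]
\end{proof}

\subsection{Consequences and extensions}\label{sec:consequences}
The passage from Theorem~\ref{thm:main} to Corollary~\ref{cor:main} is the same as
in~\cite{Reutter}. It rests on the following classical results, none of which was
used above.

\begin{theorem}\label{thm:classical}
Connected closed oriented smooth $4$-manifolds $X$ and $Y$ are stably diffeomorphic
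under any one of the following hypotheses.
\begin{enumerate}
\item[(a)] \textup{(Gompf~\cite{Gompf})} There is an orientation-preserving
homeomorphism $X\to Y$.
\item[(b)] \textup{(Wall~\cite{Wall})} Both are simply connected, and their
intersection forms are isomorphic.
\item[(c)] \textup{(Kreck~\cite{Kreck})} Both have non-spin universal cover,
$\chi(X)=\chi(Y)$, $\sigma(X)=\sigma(Y)$, and some isomorphism
$\pi_1(X)\cong\pi_1(Y)$ carries $c_*[X]$ to $c_*[Y]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Homotopy equivalences match up components and $Z$ is multiplicative under disjoint
union, so we may assume that $X$ and $Y$ are connected. An orientation-preserving
homotopy equivalence preserves the intersection form, $\chi$, $\sigma$ and the pair
$(\pi_1,c_*[-])$. Hence cases (1), (2) and (3) satisfy hypotheses (a), (b) and (c)
respectively, and Theorem~\ref{thm:main} applies. The last assertion follows in the
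same way from (c).
\end{proof}

\begin{remark}\label{rem:nilpotent}
Proposition~\ref{prop:powers} also applies to theories which are not semisimple, and
holds over any field. Write the minimal polynomial of $v$ as $t^e g(t)$ with
$g(t)=1-t\,h(t)$, and put $r:=\max(e-1,0)$. Then $v^{r+1}=v^{r+1}\cdot v\,h(v)$, and
by iteration $v^{r+1}=v^{r+1}(v\,h(v))^n$ for every $n$. The right-hand side is a
linear combination of powers $v^{j+1}$ with $j\geq n$. Therefore
\[
Z(W_r)=Z(W'_r)
\]
whenever $W$ and $W'$ are stably diffeomorphic. In particular, the conclusion of
Theorem~\ref{thm:main} holds as soon as $0$ is not a repeated root of the minimal
polynomial of $v$. A theory which distinguishes two stably diffeomorphic bordisms must
have $e\geq2$, and then $v\,g(v)$ is a non-zero nilpotent element of its fusion
algebra.
\end{remark}

\begin{remark}
The same proof works in dimension $2q$ for $q\geq2$. Take $A=Z(S^q\times S^{q-1})$,
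with the product given by the $(q+1)$-disk with two holes, and $v=Z(S^q\times D^q)$.
If $P$ is a $(q+1)$-disk with $j$ holes, then
$\partial(P\times D^q)\cong\#^j(S^q\times S^q)$ as in Lemma~\ref{lem:closed}. So an
oriented $\Vect_k$-valued theory for which $A$ is semisimple takes equal values on
$(S^q\times S^q)$-stably diffeomorphic connected bordisms. This recovers the oriented,
$\Vect_k$-valued case of~\cite[Thm A]{RSP}.
\end{remark}

\end{document}
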